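# Analysis of deviance in generalized partially linear models: the correct null law and its sharp range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Härdle and Huang proposed an integrated likelihood ratio test for the nonparametric term of a generalized partially linear model. Consider $n$ observations, $d$ linear covariates and bandwidth $h$. We prove that their statistic is approximated in law by an explicit Gaussian quadratic form whenever
$$\Delta=\sqrt h\,(d+1/h)^2/n\to0 .$$
The bound is non-asymptotic, needs no orthogonality between covariates, holds jointly over bandwidths, and covers local alternatives. The condition is sharp in both $d$ and $h$. For random designs we obtain a Wilks phenomenon throughout this range, and we show that the originally proposed $\chi^2$ calibration has the wrong limiting size. For bounded $d$, the parametric bootstrap remains valid beyond the threshold, down to $nh/\log n\to\infty$.

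## 1. The problem and previous results

Let $Y_1,\dots,Y_n$ be independent, with log-densities $\ell(y,\theta_i)=y\theta_i-b(\theta_i)$ relative to a fixed non-degenerate measure. The function $b$ is finite on an open interval $\Theta$ and is $+\infty$ elsewhere. A known dispersion can be absorbed into $Y$ and $b$. The generalized partially linear model takes $\theta_i$ to be $z_i^\top\nu$ plus an unknown function of $x_i$, where $z_i\in\mathbb R^d$, $d\ge0$, and $x_i\in[0,1]$.

Fix integers $0\le q\le p$. The null hypothesis is
$$\theta\in\mathcal N=\{(z_i^\top\nu+\pi(x_i))_{i\le n}:\ \nu\in\mathbb R^d,\ \pi\text{ a polynomial of degree}\le q\}.$$
Let $K$ be a symmetric Lipschitz density supported in $[-1,1]$, and let $K_h=K(\cdot/h)/h$. Put
$$w_i(t)=\frac{K_h(x_i-t)}{\int_0^1K_h(x_i-t')\,dt'},\qquad u_i(t)=\Big(\big(\tfrac{x_i-t}{h}\big)^l\Big)_{l=0}^p .$$
The integrated likelihood ratio statistic is
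$$T_h=2\sup_{\nu,\ \beta\in L^2}\sum_i\int_0^1 w_i(t)\,\ell\big(Y_i,z_i^\top\nu+\beta(t)^\top u_i(t)\big)dt-2\sup_{\theta\in\mathcal N}\sum_i\ell(Y_i,\theta_i).$$
For $q=0$ this is the statistic of Härdle and Huang [7]. Their equations (7) and (18) are the stationarity equations of the first supremum.

**Previous results.**

* Theorems 3 and 5 of [7] assert that $T_h$ is asymptotically $\chi^2$ with $\operatorname{tr}H^*-1$ degrees of freedom, where $H^*$ is the smoothing matrix of Huang and Chen [9]. They work with fixed $d$, with $nh^3\to\infty$, and with $z$ orthogonal to $1$ and $x$. They leave open the power, the bootstrap and the case $q=1$.
* For the related generalized likelihood ratio statistics, Fan, Zhang and Zhang [6] obtain rescaled $\chi^2$ laws in varying-coefficient models of fixed dimension, under conditions including $nh^{3/2}\to\infty$. Li and Liang [13] add a linear part of fixed dimension, assuming $nh^8\to0$ and $nh^2/\log^2n\to\infty$. Lam and Fan [11] let $d$ diverge, but test a fixed number of constraints on the linear part.
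* For a simple hypothesis on $k$ parameters, Portnoy [15] proves Wilks' theorem in exponential families when $k^{3/2}/n\to0$. Chardon, Pathak and Zhivotovskiy [5] prove that this condition is necessary and sufficient for logistic regression with Gaussian design at the origin.
* For a target of fixed dimension and $d$ nuisance parameters, Andresen and Spokoiny [2] obtain the critical condition $d^2/n\to0$; see also [1].

**What is new.** With $k=1/h$, we identify the full two-parameter boundary $(d+k)^2=o(n\sqrt k)$. The conditions $k^{3/2}\ll n$ and $d^2\ll n$ above are its two endpoints. In between, it allows $d=o(n^{1/2}k^{1/4})$, which can approach $n^{2/3}$. We also correct the limit law in [7] and answer the three open questions just listed.

## 2. Results

Write
$$k=1/h,\qquad \lambda=(d+k)/n,\qquad \delta=n\lambda^2,\qquad \Delta=\delta/\sqrt k,$$
with a subscript $h$ when needed. Let $Z$ have rows $z_i^\top$. For positive weights $v=(v_i)$, put $V=\operatorname{diag}(v)$, $\bar Z=V^{1/2}Z$, $S_v(t)=\sum_iv_iw_i(t)u_i(t)u_i(t)^\top$, and
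$$H(v)_{ij}=\sqrt{v_iv_j}\int_0^1w_i(t)w_j(t)\,u_i(t)^\top S_v(t)^{-1}u_j(t)\,dt .$$
Then $H^*=H(1,\dots,1)$. With $H=H(v)$, and $P$ the orthogonal projector onto $V^{1/2}\mathcal N$, define
$$A_h(v)=H+(I-H)\bar Z\{\bar Z^\top(I-H)\bar Z\}^{-1}\bar Z^\top(I-H)-P .$$

The design is deterministic, except in Theorem 3. We use two conditions.

**(D1)** Every interval of length $h$ contains at most $C_0nh$ of the $x_i$, and $n^{-1}\sum_iw_i(t)u_i(t)u_i(t)^\top\succeq C_0^{-1}I$ for all $t\in[0,1]$.

**(D2)** $Z$ has rank $d$, $\max_i z_i^\top(Z^\top Z)^{-1}z_i\le C_0d/n$, and $Z^\top(I-H^*)Z\succeq C_0^{-1}Z^\top Z$.

The last inequality expresses identifiability: no linear combination of $z$ is nearly a smooth function of $x$.

Fix a compact interval $\Theta_0\subset\Theta$. The positive constants $c$, $C$ and $h_0\le1/8$ depend only on $b,\Theta_0,K,p,C_0$. Let $G\sim N(0,I_n)$ be independent of the data. Let $d_K$ be the supremum distance between joint distribution functions.

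**The test.** Let $\mathcal G\subset(0,h_0]$ be a finite set, possibly a singleton, whose successive elements have ratio at least $1+1/C_0$. Let $\hat\theta$ be the null maximum likelihood estimate; the decision is arbitrary if it does not exist. Put
$$\hat A_h=A_h(b''(\hat\theta)),\qquad M=\max_{h\in\mathcal G}\sqrt h\,(T_h-\operatorname{tr}\hat A_h).$$
Let $\hat F$ be the distribution function of $\max_h\sqrt h\,(G^\top\hat A_hG-\operatorname{tr}\hat A_h)$ given the data. Reject when $\hat F(M)>1-\alpha$. Maximizing over bandwidths follows Horowitz and Spokoiny [8].

**Theorem 1 (law, size and power).** Suppose (D1) and (D2) hold for every $h\in\mathcal G$, and let $\Delta_*=\max_h\Delta_h$. Let $\theta^0\in\mathcal N\cap\Theta_0^n$. Suppose the true parameter is $\theta=\theta^0+m\in\Theta_0^n$, with $|m|^2\le C_0h^{-1/2}$ for all $h\in\mathcal G$. Put
$$v_i=b''(\theta_i^0),\quad s_i=\frac{b'(\theta_i)-b'(\theta^0_i)}{\sqrt{v_i}},\quad A_h=A_h(v),\quad W_h=(G+s)^\top A_h(G+s).$$

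(a) $d_K\big((T_h)_{h\in\mathcal G},(W_h)_{h\in\mathcal G}\big)\le C\Delta_*^{1/14}$.

(b) If $m=0$, the rejection probability differs from $\alpha$ by at most $C\Delta_*^{1/14}$.

(c) If $\mathcal G=\{h\}$, $h\to0$ and $\Delta\to0$, the rejection probability is
$$\Phi\Big(s^\top A_hs\big/\sqrt{2\operatorname{tr}A_h^2}-\Phi^{-1}(1-\alpha)\Big)+o(1).$$

**Theorem 2 (sharpness).** Let $q=0$. Take any sequences $d=d_n$ and $h=h_n\le h_0$ with $\lambda\log n\to0$ and $\Delta\not\to0$. There are logistic null models with $\theta^0\in[0,1]^n$ for which
$$\limsup_n d_K(T_h,G^\top A_hG)>0.$$
For large $n$ their designs satisfy (D1) and (D2), with $C_0$ depending only on $K$ and $p$. The covariates are bounded and orthogonal to $1$ and $x$.

Thus, in the range $\lambda\log n\to0$, the approximation is uniformly valid if and only if $\Delta\to0$. We do not claim that the exponent $1/14$ is optimal.

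Let $\pi_0,\dots,\pi_p$ be the orthonormal polynomials of $L^2(K)$, and set
$$\Gamma(\omega)=\sum_{l=0}^p\Big|\int\pi_l(y)e^{\mathrm i\omega y}K(y)\,dy\Big|^2,\qquad \tau_j=\frac1{2\pi}\int\Gamma(\omega)^j\,d\omega\quad(j=1,2).$$

**Theorem 3 (Wilks phenomenon).** Let $(x_i,z_i)$ be i.i.d., with a law that may depend on $n$. Suppose that $x$ has a density $f_X$ with values in $[C_0^{-1},C_0]$, and that almost surely
$$|z|^2\le C_0d,\qquad C_0^{-1}I\preceq\operatorname{Var}(z\mid x)\preceq E(zz^\top\mid x)\preceq C_0I .$$

(a) If $h\le 1/8$ and $\lambda\log n\to0$, then (D1) and (D2) hold, with a larger constant, with probability $1-O(n^{-2})$.

(b) Suppose the null holds with $\theta^0=z^\top\nu+\pi(x)\in\Theta_0$ almost surely. Suppose $f_X$ and $\varpi(x)=f_X(x)E\{b''(\theta^0)\mid x\}$ are $C_0$-Lipschitz. If $h\to0$ and $\Delta\to0$, then
$$\frac{T_h-\tau_1/h}{\sqrt{2\tau_2/h}}\Rightarrow N(0,1).$$

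(c) Always $\tau_2<\tau_1$. In the setting of (b), the test that refers $T_h$ to $\chi^2_{\operatorname{tr}H^*-1}$ at level $\alpha<1/2$ has limiting size
$$1-\Phi\big(\sqrt{\tau_1/\tau_2}\;\Phi^{-1}(1-\alpha)\big)<\alpha .$$

So the calibration in [7] is asymptotically incorrect, even for Gaussian data with $d=0$. The proof there treats $H^*$ as idempotent, whereas $\operatorname{tr}(H^{*2})/\operatorname{tr}H^*\to\tau_2/\tau_1$. The correct statement is that $(\tau_1/\tau_2)T_h$ is approximately $\chi^2$ with $\tau_1^2/(\tau_2h)$ degrees of freedom.

For the Epanechnikov kernel and $p=1$, $\Gamma$ is the Fourier transform of
$$r\mapsto\tfrac6{35}(6-70a^2+105a^3-56a^5+15a^7)\,1\{a\le1\},\qquad a=|r|/2.$$
Hence $\tau_1=36/35$ and $\tau_2\approx0.8296$. The nominal 5% test of [7] then has limiting size about 3.35%.

**Theorem 4 (beyond the threshold).** Let $d$ be bounded, $h\to0$ and $nh/\log n\to\infty$. Assume (D1), (D2) and $\theta=\theta^0\in\mathcal N\cap\Theta_0^n$. There are constants $B_n$ such that
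$$(T_h-\operatorname{tr}A_h-B_n)\big/\sqrt{2\operatorname{tr}A_h^2}\Rightarrow N(0,1).$$
Moreover, the Kolmogorov distance between the laws of $T_h$ under $\hat\theta$ and under $\theta^0$ tends to zero in probability.

## 3. Four lemmas

Fix $h$, and a compact interval $\Theta_1\subset\Theta$ whose interior contains $\Theta_0$. In this section the true parameter $\theta=\theta^0+m$ may lie in $\Theta_1^n$.

For functions $f=f_i(t)$ on $\{1,\dots,n\}\times[0,1]$, put
$$\mu(f)=\sum_iv_i\int_0^1w_i(t)f_i(t)\,dt .$$
We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\mu)$ and $L^\infty(\mu)$, and $\Pi_{\mathcal L}$ for the orthogonal projector onto $\mathcal L$. Vectors are regarded as functions that do not depend on $t$. Then $\mu(1)\asymp n$, and $Jy=V^{-1/2}y$ defines an isometry from Euclidean $\mathbb R^n$ into $L^2(\mu)$.

Let $\mathcal Z$ be the column space of $Z$. Let $\mathcal P=\{\beta(t)^\top u_i(t):\beta\in L^2\}$ and $\mathcal M=\mathcal Z+\mathcal P\supset\mathcal N$. Weighted least squares at each $t$ gives
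$$(\Pi_{\mathcal P}f)_i(t)=u_i(t)^\top S_v(t)^{-1}\sum_jv_jw_j(t)u_j(t)f_j(t).\tag{1}$$
Also $\Pi_{\mathcal M}=\Pi_{\mathcal P}+\tilde\Pi$, where $\tilde\Pi$ projects onto $(I-\Pi_{\mathcal P})\mathcal Z$. Consequently
$$H=J^*\Pi_{\mathcal P}J,\qquad A=A_h=J^*(\Pi_{\mathcal M}-\Pi_{\mathcal N})J .$$
Weights bounded above and below give equivalent norms. So (D2) implies
$$\|\zeta\|\le C\operatorname{dist}(\zeta,\mathcal P),\qquad\|\zeta\|_\infty\le C\sqrt{d/n}\,\|\zeta\|\qquad(\zeta\in\mathcal Z).\tag{2}$$

The variables $e_i=(Y_i-b'(\theta_i))/\sqrt{v_i}$ are independent, centred and uniformly sub-exponential. Let $\mathbf 1_j$ be the $j$th unit vector.

**Lemma 1.** Let $\Pi$ be $\Pi_{\mathcal M}$ or $\Pi_{\mathcal N}$, and put $a_j=\Pi J\mathbf 1_j$.

(a) For all weights $v\in b''(\Theta_1)^n$,
$$\|a_j\|_\infty+\|a_j\|^2+\Big\|\sum_ja_j^2\Big\|_\infty\le C\lambda.$$
In particular, $\|\Pi Jy\|_\infty\le C\sqrt\lambda\,|y|$.

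(b) $0\preceq A\preceq I$ and $A_{jj}\le C\lambda$. For $h\le h_0$, $ck\le\operatorname{tr}A^2\le\operatorname{tr}A\le Ck$.

(c) $P(\|\Pi Je\|_\infty>\eta)\le Cn^2\exp(-c\eta^2/\lambda)$ for $0<\eta\le1$.

*Proof.* (a) We have $\|a_j\|^2=\langle a_j,J\mathbf 1_j\rangle\le C\|a_j\|_\infty$, so only the first and third terms need bounding.

The sum in (1) has at most $Cn/k$ nonzero coefficients, each $O(k/n)$. Thus $\Pi_{\mathcal P}$ satisfies the bounds, and it is bounded on $L^\infty$.

By (2), every $f\in(I-\Pi_{\mathcal P})\mathcal Z$ therefore satisfies $\|f\|_\infty\le C\sqrt\lambda\|f\|$. An orthonormal basis of a space with this property has $\sum_l\phi_l^2\le C\lambda$. Its projection kernel is then bounded by $C\lambda$, and both bounds follow for its projector. This handles $\tilde\Pi$, and hence $\Pi_{\mathcal M}$.

Finally, $f\in\mathcal N$ equals $\Pi_{\mathcal M}JV^{1/2}f$, so $\|f\|_\infty\le C\sqrt\lambda\|f\|$. The same argument handles $\Pi_{\mathcal N}$.

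(b) The first two assertions follow from the formula for $A$ and from (a). Also $\operatorname{tr}A\le\operatorname{tr}H+d-\dim\mathcal N\le Ck$.

For the lower bound, take a small constant $\varepsilon$ and cut $[0,1]$ into $N=\lfloor\varepsilon k\rfloor$ equal cells. Let $F$ be a linear combination, with coefficients $y\in\mathbb R^N$, of the tent functions of height one on these cells. Put $f_i=F(x_i)$.

By (D1), each cell contains at most $Cn/N$ points and its middle half contains at least $cn/N$. So $\|f\|^2\ge c(n/N)|y|^2$. The function $(i,t)\mapsto F(t)$ lies in $\mathcal P$, and its squared distance from $f$ is at most $C(Nh)^2(n/N)|y|^2$. Hence $\operatorname{dist}(f,\mathcal P)\le C\varepsilon\|f\|$.

Restrict to those $f$ orthogonal to the polynomials $\pi(x_i)$ of degree at most $q$. For such $\pi$ and any $\zeta\in\mathcal Z$, (2) gives
$$\|f-\pi-\zeta\|\ge c\|\Pi_{\mathcal P}f-\pi\|-C\varepsilon\|f\|\ge(c-C\varepsilon)\|f\| .$$
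The quadratic form of $A$ at $V^{1/2}f$ equals $\operatorname{dist}(f,\mathcal N)^2-\operatorname{dist}(f,\mathcal M)^2$. For small $\varepsilon$ this is at least $c\|f\|^2$. So at least $N-q-1$ eigenvalues of $A$ are at least $c$, which suffices when $h_0$ is small.

(c) Call a linear form in $e$ *small* if both its largest absolute coefficient and its sum of squared coefficients are $O(\lambda)$. By Bernstein's inequality, it suffices to bound $\|\Pi Je\|_\infty$ by the maximum modulus of $O(n^2)$ small forms. For $\Pi_{\mathcal N}$, use its $n$ coordinates.

Next, order the $x_j$. The sequence $w_j(t)u_j(t)$ has supremum and total variation $O(k)$. Summation by parts gives
$$\sup_t\frac1n\Big|\sum_j\sqrt{v_j}\,w_j(t)u_j(t)e_j\Big|\le\frac{Ck}n\max_I\Big|\sum_{j\in I}\sqrt{v_j}\,e_j\Big|,\tag{3}$$
where $I$ runs over blocks of at most $Cn/k$ consecutive indices. This handles $\Pi_{\mathcal P}$.

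Finally, $\tilde\Pi Je=(I-\Pi_{\mathcal P})\zeta(e)$ for a linear map $\zeta$ into $\mathcal Z$. By (2), $\|\zeta(y)\|_\infty\le C\sqrt\lambda\|\tilde\Pi Jy\|$ for all $y$. Since $\|\tilde\Pi J\mathbf 1_j\|\le C\sqrt\lambda$, the $n$ coordinates of $\zeta(e)$ are small forms. Also $\|\tilde\Pi Je\|_\infty\le C\|\zeta(e)\|_\infty$. ∎

Put $\xi_i=(Y_i-b'(\theta_i^0))/v_i$, so that $\xi=J(e+s)$. Define
$$\psi_i(y)=\frac{b(\theta_i^0+y)-b(\theta^0_i)-b'(\theta_i^0)y}{v_i},\qquad\Lambda(\mathcal L)=2\sup_{f\in\mathcal L}\mu\big(\xi f-\psi(f)\big).$$
Then $T=T_h=\Lambda(\mathcal M)-\Lambda(\mathcal N)$. Its quadratic approximation is
$$Q=\|\Pi_{\mathcal M}\xi\|^2-\|\Pi_{\mathcal N}\xi\|^2=(e+s)^\top A(e+s).$$
Let $\gamma_i=b'''(\theta_i^0)/v_i$ and $\kappa_i=b''''(\theta_i^0)/v_i$.

The next lemma bounds $\Lambda$ between a primal and a dual value, so the semiparametric estimator never has to be located. A dual representation of the logistic likelihood ratio is also used in [5]. The terms in (b) are those of the classical Bartlett expansion [12].

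**Lemma 2.** Let $\mathcal L\in\{\mathcal M,\mathcal N\}$, $\Pi=\Pi_{\mathcal L}$ and $g=\Pi\xi$. There is a constant $\eta_0>0$ with the following properties.

(a) If $\|g\|_\infty\le\eta_0$, then
$$\Lambda(\mathcal L)=\|g\|^2-\tfrac13\mu(\gamma g^3)+O(\mu(g^4)).$$

(b) If $\eta=\|g\|_\infty+\|\Pi(\gamma g^2)\|_\infty\le\eta_0$, then
$$\Lambda(\mathcal L)=\|g\|^2-\tfrac13\mu(\gamma g^3)-\tfrac1{12}\mu(\kappa g^4)+\tfrac14\|\Pi(\gamma g^2)\|^2+O(\eta\,\mu(g^4)).$$

(c) Let $\mathcal L=\mathcal N$, $\|g\|_\infty\le\eta_0$ and $\sqrt\lambda\|g^2\|\le\eta_0$. Then $\hat\theta$ exists, lies in $\Theta_1^n$, and satisfies $\|\hat\theta-\theta^0-g\|\le C\|g^2\|$.

*Proof.* Uniformly in $i$, for small $y$, the function $\psi$ and its convex conjugate satisfy
$$\psi(y)=\frac{y^2}2+\frac{\gamma y^3}6+\frac{\kappa y^4}{24}+O(|y|^5),\qquad\psi^*(y)=\frac{y^2}2-\frac{\gamma y^3}6+\frac{(3\gamma^2-\kappa)y^4}{24}+O(|y|^5).$$
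For $f\in\mathcal L$ and $r\perp\mathcal L$ we have $\mu(\xi f)=\mu((g+r)f)$. Fenchel's inequality therefore gives, for every such $f$ and $r$,
$$\mu\big(gf-\psi(f)\big)\le\tfrac12\Lambda(\mathcal L)\le\mu\big(\psi^*(g+r)\big).$$
Taking $f=g$ and $r=0$ proves (a).

For (b), write $\gamma g^2/2=r_1+r_2$ with $r_1\in\mathcal L$ and $r_2\perp\mathcal L$. Both parts have sup norm $O(\eta)$ and squared norm $O(\mu(g^4))$. Take $f=g-r_1$ and $r=r_2$, and put
$$E_0=\tfrac12\|g\|^2-\tfrac16\mu(\gamma g^3)-\tfrac1{24}\mu(\kappa g^4).$$
Up to $O(\eta\mu(g^4))$, the lower and upper bounds are
$$E_0-\tfrac12\|r_1\|^2+\langle r_1+r_2,r_1\rangle,\qquad E_0+\tfrac12\|r_2\|^2-\langle r_1+r_2,r_2\rangle+\tfrac12\|r_1+r_2\|^2 .$$
Both equal $E_0+\frac12\|r_1\|^2$.

For (c), the case $g=0$ is trivial. Otherwise let $\phi\in\mathcal N$ have $\|\phi\|=C_1\|g^2\|$. Then $\|\phi\|_\infty\le CC_1\eta_0$ by Lemma 1(a). The derivative of the log-likelihood at $\theta^0+g+\phi$ in direction $\phi$ is
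$$\mu\big(\{g-\psi'(g+\phi)\}\phi\big)\le-\|\phi\|^2+C\big(\|g^2\|+\|\phi\|_\infty\|\phi\|\big)\|\phi\|.$$
This is negative if $C_1$ is chosen large and then $\eta_0$ small. By strict concavity, the maximizer exists and lies inside this sphere. ∎

**Lemma 3.** Let $g=\Pi Je$, with $\Pi$ as in Lemma 1. Then $E|g|^r\le C_r\lambda^{r/2}$ pointwise. If $\varphi$ is deterministic with $\|\varphi\|_\infty\le C$, then
$$|E\mu(\varphi g^3)|\le C\delta,\qquad\operatorname{Var}\mu(\varphi g^r)\le Cn\lambda^{r-1}\quad(r=3,4).$$

*Proof.* Since $g=\sum_ja_je_j$, the moment bound follows from Rosenthal's inequality. Also $|Eg^3|\le C\sum_j|a_j|^3\le C\lambda^2$.

For a polynomial $R$ of degree at most four,
$$\operatorname{Var}R(e_j)\le C\sum_{l\ge1}\{ER^{(l)}(e_j)\}^2.$$
Indeed, these expectations determine the nonconstant coefficients of $R$ through a triangular system with bounded entries and diagonal $l!$. The Efron–Stein inequality now gives
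$$\operatorname{Var}\mu(\varphi g^r)\le C\sum_{l=1}^r\sum_jE\{\mu(\varphi g^{r-l}a_j^l)\}^2 .$$
For $l=1$, the inner sum is $E|J^*\Pi(\varphi g^{r-1})|^2\le Cn\lambda^{r-1}$. For $l\ge2$, we have $\mu(|a_j|^l)\le C\lambda^{l-1}$. Minkowski's inequality then bounds each term by $C\lambda^{r-l}\lambda^{2l-2}\le C\lambda^{r-1}$. ∎

The last lemma uses Lindeberg's replacement method for multilinear forms, as in [14]. It also uses the Carbery–Wright inequality [4]: a nonzero polynomial $W$ of degree at most two in $G$ satisfies
$$P\{|W|\le\epsilon(EW^2)^{1/2}\}\le C\sqrt\epsilon.$$

**Lemma 4.** Put $L=1+|m|^2$. For each $h\in\mathcal G$, suppose that $L\le C\sqrt{k_h}$ and $L\delta_h/k_h\le CD_h$, where $D_h\le1$. Suppose the random variables $X_h$ satisfy
$$P(|X_h-Q_h|>\epsilon\sqrt{k_h})\le C\sqrt{D_h}/\epsilon\qquad(0<\epsilon\le1).\tag{4}$$
Then $d_K((X_h),(W_h))\le C\big(\sum_hD_h^{1/42}\big)^3$.

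*Proof.* First fix $h$. Since $\lambda\le\delta/k$, we have $\lambda L\le CD$. Put $\rho_j^2=(A^2)_{jj}+(As)_j^2$. Lemma 1(b) and $|s|\le C|m|$ give
$$\rho_j^2\le C\lambda L,\qquad\sum_j\rho_j^2\le Ck,\qquad\text{so}\qquad\sum_j(\rho_j/\sqrt k)^3\le C\sqrt D.\tag{5}$$
Write $e_i=\sigma_i\tilde e_i$, where $\operatorname{Var}\tilde e_i=1$ and $\sigma_i=1+O(|m_i|)$. Define the multilinear polynomial
$$Q^\circ(y)=(y+s)^\top A(y+s)-\sum_iA_{ii}(y_i^2-1).$$
Then
$$Q-Q^\circ(\tilde e)=\sum_iA_{ii}(e_i^2-1)+\sum_{i\ne j}A_{ij}(\sigma_i\sigma_j-1)\tilde e_i\tilde e_j+2\sum_i(As)_i(\sigma_i-1)\tilde e_i .$$
The three terms have second moments $O(\delta L)$, $O(\lambda L)$ and $O(\lambda L^2)$. All are $O(kD)$. Likewise $E\{W-Q^\circ(G)\}^2\le CkD$.

Now put $\epsilon_h=D_h^{1/7}$. Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For arbitrary thresholds $t_h$, consider
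$$\Psi(y)=\prod_h\varphi\Big(\frac{Q_h^\circ(y)-t_h}{\epsilon_h\sqrt{k_h}}\Big).$$
By multilinearity,
$$|\partial_j^3\Psi|\le C\Big(\sum_h\frac{|\partial_jQ_h^\circ|}{\epsilon_h\sqrt{k_h}}\Big)^3.$$
The derivative $\partial_jQ_h^\circ$ does not involve $y_j$. Its $L^3$ norm is at most $C\rho_{j,h}$ when each other coordinate is either $\tilde e_i$ or $G_i$.

Replace the coordinates one at a time. The first two moments match, so Taylor's formula, Minkowski's inequality and (5) give
$$|E\Psi(\tilde e)-E\Psi(G)|\le C\Big(\sum_hD_h^{1/6}/\epsilon_h\Big)^3 .$$
Passing from $X_h$ to $Q^\circ_h(\tilde e)$, smoothing, and passing from $Q_h^\circ(G)$ to $W_h$ moves each threshold by at most $3\epsilon_h\sqrt{k_h}$. The exceptional probabilities total at most $C\sum_h\sqrt{D_h}/\epsilon_h$. Since $\operatorname{Var}W_h\ge2\operatorname{tr}A_h^2\ge ck_h$, Carbery–Wright bounds the cost of moving the thresholds back by $C\sum_h\sqrt{\epsilon_h}$. Each of these errors is at most $C(\sum_hD_h^{1/42})^3$. ∎

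## 4. Proof of Theorem 1

We may assume that $\Delta_*$ is smaller than a fixed constant. From the definitions,
$$\lambda\sqrt k\le\Delta,\quad\lambda\delta\le\Delta^2,\quad n^{-1}\le\Delta,\quad\lambda\le n^{-1/3},\quad\delta+k^{1/4}\sqrt\delta\le2\sqrt{k\Delta}.$$
Also $\Delta_h\asymp d^2\sqrt h/n+h^{-3/2}/n$, and both terms vary at least geometrically along $\mathcal G$. Hence
$$\sum_h\Delta_h^a\le C_a\Delta_*^a\qquad(a>0).\tag{6}$$

**(a)** For either projector, write $g=\Pi\xi=g_e+g_s$, where $g_e=\Pi Je$ and $g_s=\Pi Js$. Lemma 1 gives
$$\|g_s\|^2\le C\sqrt k,\qquad\|g_s\|_\infty^2\le C\Delta,\qquad P(\|g\|_\infty>\eta_0)\le C\Delta.$$
By Lemma 3, $E\mu(g^4)\le C\delta$. Since $|g^3-g_e^3|\le C(|g_s|g_e^2+|g_s|^3)$, the same lemma gives
$$E|\mu(\gamma g^3)|\le C\big(\delta+\sqrt\delta+k^{1/4}\sqrt\delta+\sqrt{k\Delta}\big)\le C\sqrt{k\Delta}.$$
Lemma 2(a) and Markov's inequality show that $X_h=T_h$ satisfies (4) with $D_h=\Delta_h$. Lemma 4 and (6) prove (a).

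**Estimating $A$.** Let $\mathcal L\in\{\mathcal M,\mathcal N\}$. Consider weights $v_ie^{r\omega_i}\in b''(\Theta_1)$ for $0\le r\le1$, and let $U$ denote multiplication by $\omega$. For these weights the matrix $J^*\Pi_{\mathcal L}J$ becomes $A_{\mathcal L}(r)=J^*\Pi_rJ$, where $\Pi_r$ projects onto $e^{rU/2}\mathcal L$ in the original space. Differentiating the projector gives
$$\dot\Pi=\tfrac12(U\Pi+\Pi U)-\Pi U\Pi .$$
By Lemma 1(a), the squared Hilbert–Schmidt norms
$$\|\Pi UJ\|_{HS}^2=\sum_j\omega_j^2\|a_j\|^2,\qquad\|U\Pi J\|_{HS}^2=\mu\Big(\omega^2\sum_ja_j^2\Big)$$
are at most $C\lambda|\omega|^2$, uniformly in $r$. Thus $\|\dot A_{\mathcal L}\|_{HS}\le C\sqrt\lambda|\omega|$.

The operator $\ddot\Pi$ is a fixed linear combination of $U^2\Pi$, $U\Pi U$, $U\Pi U\Pi$, $\Pi U^2\Pi$, $\Pi U\Pi U\Pi$ and their adjoints. For the first, $\operatorname{tr}J^*U^2\Pi J=\sum_j\omega_j^2\|a_j\|^2$. For the others, apply Cauchy–Schwarz with the two norms above. This gives $|\operatorname{tr}\ddot A_{\mathcal L}|\le C\lambda|\omega|^2$. Finally,
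$$\operatorname{tr}\dot A_{\mathcal L}(0)=\sum_j\omega_j\|a_j\|^2-\mu\Big(\omega\sum_ja_j^2\Big).$$
Therefore, for a deterministic vector $y$ with $|y_i|\le C\lambda$,
$$\|A(ve^\omega)-A\|_{HS}\le C\sqrt\lambda|\omega|,\qquad|\operatorname{tr}A(ve^\omega)-\operatorname{tr}A-y^\top\omega|\le C\lambda|\omega|^2.\tag{7}$$

Let $g_0=\Pi_{\mathcal N}\xi$, and let $\mathcal E$ be the event on which the hypotheses of Lemma 2(c) hold. Since $\lambda E\mu(g_0^4)\le C\Delta^2$, we have $P(\mathcal E^c)\le C\Delta$. On $\mathcal E$, put $\hat f=\hat\theta-\theta^0$ and
$$\omega_i=\log\{b''(\hat\theta_i)/v_i\}=\gamma_i\hat f_i+O(\hat f_i^2).$$
Lemma 2(c) and $|y|\le C\sqrt\delta$ give
$$E\|\hat f-g_0\|^21_{\mathcal E}\le C\delta,\qquad E\|\hat f\|^21_{\mathcal E}\le C(d+k),\qquad E\Big|\sum_iy_i\gamma_ig_{0,i}\Big|\le C\sqrt\delta\,(1+|s|).$$
Substituting in (7),
$$E\|\hat A-A\|_{HS}1_{\mathcal E}\le C\sqrt\delta,\qquad E|\operatorname{tr}\hat A-\operatorname{tr}A|1_{\mathcal E}\le C\sqrt{k\Delta}.\tag{8}$$

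**(b)** By (8), $X_h=T_h-\operatorname{tr}\hat A_h+\operatorname{tr}A_h$ also satisfies (4). Hence
$$d_K\Big(M,\max_h\sqrt h\,(W_h-\operatorname{tr}A_h)\Big)\le C\Delta_*^{1/14}.\tag{9}$$
Let $F$ be the continuous distribution function of $\max_h\sqrt h\,(G^\top A_hG-\operatorname{tr}A_h)$. With $\epsilon_h=\Delta_h^{1/7}$, Markov's inequality and Carbery–Wright give
$$\sup|\hat F-F|\le C\sum_h\big(\sqrt{\epsilon_h}+\sqrt h\,\|\hat A_h-A_h\|_{HS}/\epsilon_h\big).$$
By (6) and (8), this is at most $C\Delta_*^{1/14}$ outside an event of probability $C\Delta_*^{1/14}$. When $m=0$, combining this with (9) proves (b).

**(c)** We have $\operatorname{Var}(s^\top AG)\le|s|^2=o(k)$. The eigenvalues of $A$ lie in $[0,1]$, and $\operatorname{tr}A^2\asymp k\to\infty$. So Lyapunov's theorem gives
$$(W-\operatorname{tr}A-s^\top As)\big/\sqrt{2\operatorname{tr}A^2}\Rightarrow N(0,1).\tag{10}$$
Apply this to (9), and with $s=0$ to $F$. Together with $\sup|\hat F-F|=o_P(1)$, this proves (c). ∎

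**Detection rate.** Since $s-V^{1/2}m$ has coordinates $O(m_i^2)$, in the setting of (c) we have $|A^{1/2}(s-V^{1/2}m)|\le C\sqrt\lambda|m|^2=o(k^{1/4})$. Therefore
$$s^\top As=\operatorname{dist}(m,\mathcal N)^2-\operatorname{dist}(m,\mathcal M)^2+o(\sqrt k).$$
Suppose $m$ consists of the values at the $x_i$ of a function in a fixed Hölder ball of order $\sigma\in(1/2,p+1]$. Take $h=n^{-2/(4\sigma+1)}$. Taylor's theorem gives $\operatorname{dist}(m,\mathcal M)^2=O(nh^{2\sigma})=O(\sqrt k)$.

So local alternatives at root-mean-square distance $Rn^{-2\sigma/(4\sigma+1)}$ from $\mathcal N$ have limiting power tending to one as $R\to\infty$. This is Ingster's minimax testing rate [10]. It holds here for all $d=o(n^{(2\sigma+1)/(4\sigma+1)})$.

**Corollary (nested generalized linear models).** Let $\mathcal N\subset\mathcal M\subset\mathbb R^n$ be subspaces of dimensions $d$ and $d+k$, with $k\ge1$. Suppose the Euclidean projector onto $\mathcal M$ has diagonal entries at most $C_0(d+k)/n$. Under any $\theta^0\in\mathcal N\cap\Theta_0^n$, the deviance difference $T$ satisfies
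$$d_K(T,\chi^2_k)\le C\{(d+k)^2/(n\sqrt k)\}^{1/14}.$$

*Proof.* Take $w_i\equiv1$. Both spaces satisfy $\|f\|_\infty\le C\sqrt\lambda\|f\|$, and $A$ is a projector of rank $k$. So the conclusions of Lemma 1 hold, by the argument given there for $\mathcal N$. The proof of Theorem 1(a) used no other property of the spaces. ∎

## 5. Proof of Theorem 2

Pass to a subsequence on which $\Delta\ge c$ and either $k\ge cd$ or $k/d\to0$. Constants may now depend on this subsequence.

**The design.** Let $N=\lfloor n/2\rfloor$ and $x_{2j-1}=x_{2j}=j/N$. Split the pairs with $j\le N/2$ into $d$ groups of nearly equal size. For a pair in group $l$, let $z_{2j-1}=-z_{2j}$ be the $l$th unit vector. All other $z_i$ are zero. If $n$ is odd, put $x_n=1$. If $d=0$, there are no $z_i$.

Riemann sums give (D1), since $nh\to\infty$. The leverages are $O(d/n)$, and the pairing gives $H^*Z=0$. So (D2) and the stated orthogonality hold.

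We take $\theta^0$ constant. Then $\mathcal Z\perp\mathcal P$. The columns of $Z$ have disjoint supports and entries $0,\pm1$, so $\Pi_{\mathcal Z}$ is bounded on $L^\infty$. Hence so are $\Pi_{\mathcal M}$ and $\Pi_{\mathcal N}$. By Lemmas 1(c) and 3, Lemma 2(b) applies to both spaces with remainder $o_P(\delta)$.

Write $g=\Pi_{\mathcal M}\xi=\sum a_je_j$, $g_0=\Pi_{\mathcal N}\xi=\sum a_{0j}e_j$ and $g_1=g-g_0$. Note that $E\|g_1\|^2=\operatorname{tr}A\asymp k$. We show that, with probability tending to one,
$$T\ge Q+\Xi+c\delta,\qquad\text{where }E\Xi=0\text{ and }E\Xi^2\le C\delta.\tag{11}$$

**Case $k\ge cd$.** Take $\theta_i^0=0$, so that $\gamma=0$ and $\kappa=-1/2$. Then
$$T=Q+\tfrac1{24}\mu(g^4-g_0^4)+o_P(\delta).$$
Pointwise, $Eg^4=3(Eg^2)^2+O(\lambda^3)$, and likewise for $g_0$.

Each value of $g_0$ has the form $y^\top e$ with $Jy\in\mathcal N$. Its covariance with $g_1$ is $(\Pi_{\mathcal M}-\Pi_{\mathcal N})Jy=0$. Thus $Eg^2=Eg_0^2+Eg_1^2$ pointwise, and Cauchy–Schwarz gives
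$$E\mu(g^4-g_0^4)\ge3\mu\big((Eg_1^2)^2\big)-C\lambda\delta\ge ck^2/n-C\lambda\delta\ge c\delta .$$
By Lemma 3, the variance is $O(\lambda\delta)=o(\delta^2)$. This proves (11) with $\Xi=0$.

**Case $k/d\to0$.** Take $\theta_i^0=1$, so that $\gamma$ is a nonzero constant. By Cauchy–Schwarz and Lemmas 1 and 3,
$$E\|g^2-g_0^2\|^2\le E\mu(|g^4-g_0^4|)\le C\sqrt{k\,n\lambda^3}=o(\delta),$$
$$|E\mu(g^3-g_0^3)|\le C\lambda\sum_j\|a_j-a_{0j}\|\,(\|a_j\|+\|a_{0j}\|)\le C\lambda\sqrt{k\,n\lambda}=o(\delta).$$
Let $\Xi$ be $-\frac\gamma3\mu(g^3-g_0^3)$ minus its mean. Lemma 3 gives $E\Xi^2\le C\delta$, and Lemma 2(b) gives
$$T=Q+\Xi+\tfrac{\gamma^2}4\big\|(\Pi_{\mathcal M}-\Pi_{\mathcal N})(g_0^2)\big\|^2+o_P(\delta).$$
Let $\phi_i(t)=1\{t\le3/4\}-\bar c$, with $\bar c$ chosen so that $\mu(\phi)=0$. Then $\phi\in\mathcal M$, $\phi\perp\mathcal N$ and $\|\phi\|^2\le n$. Since $h\le1/8$, we have $1-\bar c\ge1/9$ for large $n$. Also $\phi=1-\bar c$ $\mu$-almost everywhere on the set where $z_i\ne0$.

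Write $g_0=\bar\xi+\zeta$, where $\bar\xi$ is constant and $\zeta=\Pi_{\mathcal Z}\xi$. Then
$$\langle\phi,g_0^2\rangle=(1-\bar c)\|\zeta\|^2.$$
The variable $\|\zeta\|^2$ has mean $d\to\infty$ and variance $O(d)$. So, with probability tending to one,
$$\big\|(\Pi_{\mathcal M}-\Pi_{\mathcal N})(g_0^2)\big\|^2\ge\langle\phi,g_0^2\rangle^2/\|\phi\|^2\ge cd^2/n\ge c\delta .$$
This proves (11).

**Conclusion.** Since $\delta\ge c\sqrt k$, both $(Q+\Xi-\operatorname{tr}A)/\delta$ and $(G^\top AG-\operatorname{tr}A)/\delta$ are centred with bounded variance. Let $\chi_R$ denote truncation to $[-R,R]$. By (11),
$$E\chi_R\Big(\frac{T-\operatorname{tr}A}\delta\Big)-E\chi_R\Big(\frac{G^\top AG-\operatorname{tr}A}\delta\Big)\ge c-\frac CR-o(1).$$
The left side is at most $2R\,d_K(T,G^\top AG)$. Taking $R$ to be a large constant completes the proof. ∎

## 6. Proof of Theorem 3

**(a)** The matrix in (D1) has expectation at least $C_0^{-1}\int K(y)u(y)u(y)^\top dy$, where $u(y)=(y^l)_{l\le p}$ and the range of integration contains $[0,1]$ or $[-1,0]$. This lower bound is positive definite.

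The summands are $O(k)$, have variance $O(k)$, and are $O(k^2)$-Lipschitz in $t$. Bernstein's inequality on a grid of mesh $n^{-3}$ gives the matrix inequality in (D1). Applied to the counts in consecutive intervals of length $h$, it gives the rest of (D1).

Order the $x_i$, and form $\lfloor n/(p+2)\rfloor$ disjoint blocks $I$ of $p+2$ consecutive points. With probability $1-O(n^{-2})$, all spacings are $O(\log n/n)=o(h)$. Then $\int\min_{i\in I}w_i(t)\,dt\ge1/2$ for every block.

For each block, choose a unit vector $(y_i)_{i\in I}$, depending only on the $x_i$, that is orthogonal to all polynomials of degree at most $p$ on the block. Put $\zeta_I=\sum_{i\in I}y_iz_i$. For all $\nu$, $\beta$ and $t$,
$$\sum_{i\in I}\big(z_i^\top\nu-\beta^\top u_i(t)\big)^2\ge(\zeta_I^\top\nu)^2.$$
It follows that $Z^\top(I-H^*)Z\succeq\frac12\sum_I\zeta_I\zeta_I^\top$. Given the $x_i$, the $\zeta_I$ are independent, with $|\zeta_I|^2\le Cd$ and $E\zeta_I\zeta_I^\top\succeq C_0^{-1}I$.

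We use the matrix Chernoff inequality [16]. Let $X$ be a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $R$. If $EX\succeq aI$, then $X\succeq aI/2$ except with probability $de^{-a/(8R)}$. If $EX\preceq aI$, then $X\preceq2aI$ with the same exceptional probability. Hence, with probability at least $1-2de^{-cn/d}-O(n^{-2})$,
$$cnI\preceq Z^\top(I-H^*)Z\preceq Z^\top Z\preceq CnI .$$
This gives (D2).

**(b)** Apply Theorem 1(a) and (10) conditionally on the design. It remains to show that
$$\operatorname{tr}A=\tau_1k+o_P(\sqrt k),\qquad\operatorname{tr}A^2=\tau_2k+o_P(k).\tag{12}$$
We work on the event of part (a).

*Reduction to $H$.* The projectors $\tilde\Pi$ and $\Pi_{\mathcal Z}$ both have rank $d$, and $(I-\tilde\Pi)\Pi_{\mathcal Z}=\Pi_{\mathcal P}\Pi_{\mathcal Z}$. Using (1),
$$R:=\|\tilde\Pi-\Pi_{\mathcal Z}\|_{HS}^2=2\|\Pi_{\mathcal P}\Pi_{\mathcal Z}\|_{HS}^2\le C\int_0^1\Big\|\frac1n\sum_iv_iw_i(t)u_i(t)z_i^\top\Big\|_{HS}^2dt .$$
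The bound on $E(zz^\top\mid x)$ implies $|E(vz\mid x)|\le C$. Splitting the last average into its mean and fluctuation gives $R=O_P(1+dk/n)=o_P(\sqrt k)$.

Since $(I-JJ^*)\Pi_{\mathcal Z}=0$,
$$0\le d-\operatorname{tr}J^*\tilde\Pi J=\|(I-JJ^*)\tilde\Pi\|_{HS}^2\le R .$$
Now $A-H=J^*(\tilde\Pi-\Pi_{\mathcal N})J$, and $\Pi_{\mathcal N}-\Pi_{\mathcal Z}$ is a projector of rank at most $q+1$. Hence
$$|\operatorname{tr}(A-H)|\le R+q+1,\qquad\|A-H\|_{HS}\le\sqrt R+\sqrt{q+1}.$$
So it suffices to prove (12) for $H$.

*Traces of $H$.* Put $S=S_v/n$ and
$$\Sigma(t,t')=\frac hn\sum_iv_iw_i(t)w_i(t')u_i(t)u_i(t')^\top .$$
Then
$$\operatorname{tr}H=k\int\operatorname{tr}\{S(t)^{-1}\Sigma(t,t)\}\,dt,$$
$$\operatorname{tr}H^2=k^2\iint\operatorname{tr}\{S(t)^{-1}\Sigma(t,t')S(t')^{-1}\Sigma(t',t)\}\,dt\,dt'.$$
The matrices $S^{-1}$, $(ES)^{-1}$, $\Sigma$ and $E\Sigma$ are bounded. The entries of $S$ and $\Sigma$ have variance $O(k/n)$. Also $\Sigma(t,t')=0$ when $|t-t'|>2h$.

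Change the polynomial basis to $(\pi_l)$, which leaves $H$ unchanged, and put $\phi_l=K\pi_l$. For $t\in[4h,1-4h]$ and $|r|\le2$,
$$ES(t+rh)=\varpi(t)I+O(h),\qquad E\Sigma(t,t+rh)_{ll'}=\varpi(t)\int\phi_l(y)\phi_{l'}(y-r)\,dy+O(h).$$
By Plancherel's theorem it follows that, in probability,
$$h\operatorname{tr}H^2\to\sum_{l,l'}\int\Big(\int\phi_l(y)\phi_{l'}(y-r)\,dy\Big)^2dr=\tau_2 .$$

For $\operatorname{tr}H$, expand $\operatorname{tr}(S^{-1}\Sigma)$ about $(ES,E\Sigma)$ and integrate over $t$.

* The constant term is $\sum_l\int\phi_l^2+O(h)=\tau_1+O(h)$.
* The linear term is an average of centred i.i.d. variables, which are bounded because $\int w_i=1$ and $hw_i\le C$. It is therefore $O_P(n^{-1/2})$.
* The remainder is $O_P(k/n)$.

Thus $\operatorname{tr}H=\tau_1k+O_P(1+k/\sqrt n+k^2/n)$. The error is $o_P(\sqrt k)$ because $\Delta\to0$. This proves (12).

**(c)** Bessel's inequality gives $0\le\Gamma\le1$. The function $\Gamma$ is continuous, equals $1$ at the origin, and tends to $0$ at infinity. So $\tau_2<\tau_1$.

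The trace calculation with $v\equiv1$ gives $\operatorname{tr}H^*=\tau_1k+o_P(\sqrt k)$. The $\chi^2$ critical value is therefore
$$\tau_1k+\sqrt{2\tau_1k}\,\Phi^{-1}(1-\alpha)+o_P(\sqrt k).$$
Part (b) now gives the limiting size. ∎

## 7. Proof of Theorem 4

The difference $T-Q$ need no longer be $o_P(\sqrt k)$. We show that its fluctuations still are. Work under $\theta^0$, and put $\Pi=\Pi_{\mathcal M}$ and $g=\Pi Je$. Since $d$ is bounded, $\delta=o(k)$.

**A modified likelihood.** Take a small constant $\eta$. Let $\tilde\psi_i$ agree with $\psi_i$ on $[-\eta,\eta]$, and extend it as a $C^2$ function with constant second derivative on each side. Then $1/2\le\tilde\psi_i''\le2$ and $|\tilde\psi_i'(y)-y|\le Cy^2$ on $\mathbb R$. Define
$$\tilde\Lambda(e)=2\max_{f\in\mathcal M}\mu\big((Je)f-\tilde\psi(f)\big).$$
The maximizer $\tilde f$ is unique and solves $\Pi\tilde\psi'(\tilde f)=g$. Strong monotonicity of $\tilde\psi'$ gives
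$$\|\tilde f-g\|\le C\|g^2\|,\qquad\|\tilde f(e)-\tilde f(e')\|\le2\|\Pi J(e-e')\|.\tag{13}$$
Let $R(e)=\tilde\Lambda(e)-\|g\|^2$. Then $\partial_jR=2\langle a_j,\tilde f-g\rangle$. By (13), this derivative is Lipschitz in $e_j$ with constant $C\|a_j\|^2\le C\lambda$. The Efron–Stein inequality gives
$$\operatorname{Var}R\le C\sum_j\{E(\partial_jR)^2+\lambda^2\}\le C\big(E\|\tilde f-g\|^2+\delta\big)\le C\delta=o(k).$$

**The modification is inactive.** Write $\tilde f=\zeta+\beta(t)^\top u_i(t)$ with $\zeta\in\mathcal Z$. By (2), and (13) with $e'=0$,
$$\|\zeta\|_\infty\le Cn^{-1/2}\|g\|=O_P(\sqrt{k/n})=o_P(1).$$
Write $\tilde\psi'(\tilde f)=\varrho\tilde f$ with $1/2\le\varrho\le2$. For almost every $t$, stationarity gives
$$\Big(\sum_i\varrho_iv_iw_iu_iu_i^\top\Big)\beta(t)=\sum_iv_iw_iu_i(\xi_i-\varrho_i\zeta_i).$$
By (D1), (3), Bernstein's inequality and $\lambda\log n\to0$, we get $\operatorname{ess\,sup}_t|\beta(t)|=o_P(1)$.

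Thus $\|\tilde f\|_\infty\le\eta$ with probability tending to one. On that event $\tilde f$ is also stationary for the original concave problem, so $\Lambda(\mathcal M)=\tilde\Lambda$.

Since $\dim\mathcal N$ is bounded, $\|\Pi_{\mathcal N}\xi\|=O_P(1)$ and $\|\Pi_{\mathcal N}\xi\|_\infty=O_P(\sqrt\lambda)$. Lemma 2 gives $\Lambda(\mathcal N)=O_P(1)$ and $|\hat\theta-\theta^0|=O_P(1)$. With $B_n=ER$, we conclude that
$$T=Q+B_n+o_P(\sqrt k).\tag{14}$$

**The bootstrap.** We use the contiguity argument familiar from Beran [3]. Let $\theta'\in\mathcal N$ be any deterministic sequence with $|\theta'-\theta^0|=O(1)$. Then $\|\theta'-\theta^0\|_\infty\to0$ by Lemma 1(a). Under $\theta^0$, the likelihood ratio has second moment
$$\exp\sum_i\{b(2\theta_i'-\theta_i^0)-2b(\theta_i')+b(\theta_i^0)\}=O(1).$$
So (14) also holds under $\theta'$, with the same statistic $Q$ and the same $B_n$.

Apply Lemma 4 under $\theta'$, with $X=Q$ and $D=\delta/k\to0$. Then apply (10), noting that $|s|=O(1)$. This gives
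$$(T-\operatorname{tr}A-B_n)\big/\sqrt{2\operatorname{tr}A^2}\Rightarrow N(0,1)\qquad\text{under }\theta'.$$
The sequence $\theta'$ was arbitrary. So the convergence in $d_K$ is uniform over $\{\theta'\in\mathcal N:|\theta'-\theta^0|\le C'\}$ for every $C'$. Since $|\hat\theta-\theta^0|=O_P(1)$, both assertions follow. ∎
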